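\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\OO{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\BB{{\mathcal B}}
\def\LL{{\mathcal L}}
\def\w{{\mathbf w}}
\def\b{{\mathbf b}}
\def\git{/\!/}
\def\Lie{\operatorname{Lie}}
\def\Spec{\operatorname{Spec}}

\title{A Katsylo theorem for sheets of conjugacy classes\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. We prove that the union of the conjugacy classes of a given dimension, every Lusztig stratum and every sheet $S$ of $G$ have a geometric quotient, which is affine and finite over $G\git G$. The triples that classify sheets index the irreducible components of these quotients and describe their normalizations. We construct a slice which meets all classes in $S$ and is finite over $S/G$. The classes in $S$ correspond to the orbits of a finite group $\Gamma$ on a finite cover $\tilde X$ of the slice, and $S/G\cong\tilde X/\Gamma$ in characteristic zero.
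\end{abstract}

\section{Introduction}

The conjugacy classes of a connected reductive group $G$ cannot be the points of a quotient variety when one of them lies in the closure of another. This obstruction disappears in the union $G_{(n)}$ of the classes of dimension $n$, and in its irreducible components, the sheets. It is then natural to ask whether these sets have a geometric quotient.

For a complex reductive Lie algebra the answer is classical. Borho \cite{bo} parametrized the sheets and the orbits in them. Katsylo \cite{ka} proved that a sheet has a geometric quotient, isomorphic to the quotient by a finite group of its intersection with a Slodowy slice. His argument uses the nilpotent orbit in the sheet and a $k^*$-action contracting the slice. A version for $GL_N$ in all characteristics is in \cite{atw}.

The sheets of $G$ were classified by Carnovale and Esposito \cite{ce1} in good characteristic, by means of triples $(M,Z(M)^\circ t,\OO)$. The classification was extended to bad characteristic in \cite{si,ace}, and the sheets are the irreducible components of Lusztig's strata \cite{l15,c15,c20}. A sheet of $G$ need not contain a unipotent class, and there is no contracting action, so the construction of a geometric quotient was left as a problem in \cite{ce1}. An analogue of Katsylo's theorem was proved in \cite{ce2} for sheets and strata of \emph{spherical} classes in good characteristic, using special properties of their intersections with Bruhat cells. For most complex simple groups, \cite{ce3} gives a bijection of \emph{sets} between the classes in an arbitrary sheet and a finite quotient of $Z(M)^\circ t$. To our knowledge these are the strongest results available.

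Our goal is to solve the problem for all sheets, all isogeny types and all characteristics. We show that every $G$-stable closed subvariety $Y$ of $G_{(n)}$ has an affine geometric quotient (Theorem \ref{main} (1)). The classification of \cite{ce1} then becomes the list of the irreducible components of the variety $G_{(n)}/G$, and each triple also describes the normalization of its component (Theorem \ref{main} (2)). We also recover the other two ingredients of Katsylo's theorem, in a form suited to groups: a slice $X$ which is \emph{finite} over $Y/G$ (Theorem \ref{main} (3)), and a finite group acting on a finite cover of $X$, whose orbits correspond to the classes in $Y$ (Theorem \ref{main} (4)). We do not show that the finite group acts on $X$ itself, see Remark \ref{limits}.

The quotient is obtained from families of induced classes, as in \cite{bo,ce1}, and from an argument with idempotents adapted from Koll\'ar's treatment of finite equivalence relations \cite{ko}. Transversal slices in $G$, generalizing Steinberg's cross-section, have been attached to Weyl group elements and braids by Sevostyanov \cite{se}, He and Lusztig \cite{hl}, Malten \cite{ma} and Duan \cite{du}, in close connection with Lusztig's work \cite{l11}. We use the same kind of varieties of chains of Borel subgroups, but we select the chains by a stability condition. This is what yields finiteness over the quotient, and it requires no classification of unipotent classes. Bad primes are handled by means of Kempf's optimal parabolic subgroups \cite{ke} and the reduction method of Deligne and Lusztig \cite{dl}.

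\section{Notation}

The field $k$ is algebraically closed of characteristic $p\geq0$, and $G$ is a connected reductive group over $k$. We fix a Borel subgroup $B=TU$, with Weyl group $W$, length function $\ell$ and flag variety $\BB$. The condition $p\nmid|W|$ includes $p=0$. Rational characters and cocharacters of $T$ are identified through a $W$-invariant inner product. An element of $W$ is \emph{elliptic} if it fixes no nonzero vector in the span of the roots. The \emph{type} of a one-parameter subgroup of a Borel subgroup $B'=T'U'$, with respect to $B'$, is its image in $B'/U'\cong T$.

Varieties are reduced but may be reducible. Conjugation is written $g\cdot x$, the centralizer of $x$ in $H$ is $H^x$, and its identity component is $H^{x\circ}$. We put $G_{(n)}=\{x\in G\mid\dim G\cdot x=n\}$. Let $\chi\colon G\to G\git G$ be the categorical quotient. Its restriction to $T$ is finite, and its fibres are finite unions of classes \cite{l76}.

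Let $P=LU_P$ be a parabolic subgroup, $x\in L$ and $y\in G$. By \cite[Proposition 1.2(b)]{l84},
\begin{equation}\label{semismall}
\dim\{gP\in G/P\mid g^{-1}\cdot y\in (L\cdot x)U_P\}\leq\tfrac12(\dim G^y-\dim L^x).
\end{equation}

A \emph{geometric quotient} is an open surjective morphism $\pi\colon Y\to Q$ whose fibres are the orbits and for which $\OO_Q=(\pi_*\OO_Y)^G$. A \emph{germ} in a variety is a morphism to it from a smooth pointed curve. We freely replace the curve by a pointed curve dominating it, and call this \emph{passing to a cover}.

\section{Families of induced classes}

The following fact is well known, see \cite{ls} and \cite[\S4]{ce1}. We include a proof valid for all $p$.

\begin{lemma}\label{ind}
Let $P=LU_P$ be a parabolic subgroup, $x\in L$ and $D=\overline{L\cdot x}\,U_P$. Then $G\cdot D$ is the closure of a single class, of dimension $\dim G\times^PD=\dim G-\dim L^x$.
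\end{lemma}
\pf The set $G\cdot D$ is closed, irreducible and contained in a fibre of $\chi$, so it has a dense class $G\cdot y$. The fibre of $G\times^P(L\cdot x)U_P\to G\cdot D$ over $y$ has dimension $e=\dim G^y-\dim L^x\geq0$. By \eqref{semismall} we have $e\leq e/2$, so $e=0$.\qed

By a \emph{triple} we mean $(M,A,\OO)$, where $M=G^{t\circ}$ for some $t\in T$, $A=Z(M)^\circ t$, and $\OO=M\cdot u$ is a unipotent class of $M$. There are finitely many triples. The \emph{level} of a triple is $n=\dim G-\dim M^u$. We choose a parabolic subgroup $P$ with Levi factor $L=C_G(Z(M)^\circ)$. For $a\in A$ we put $D_a=\overline{L\cdot au}\,U_P$, and we denote by $\theta(a)$ the dense class in $G\cdot D_a$. Since $Z(M)^\circ$ is central in $L$, we have $D_{zt}=zD_t$ for $z\in Z(M)^\circ$, and $\dim\theta(a)=n$ for all $a$. Let $A_n$ be the disjoint union of the cosets $A$, over all triples of level $n$.

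\begin{proposition}\label{family}
\begin{enumerate}
\item[(a)] We have $\chi(\theta(a))=\chi(a)$, and $\theta(a)=G\cdot au$ if $G^{a\circ}=M$. Every class in $G_{(n)}$ is $\theta(a)$ for some $a\in A_n$.
\item[(b)] The graph $\{(a,y)\mid y\in\theta(a)\}$ is closed in $A_n\times G_{(n)}$ and finite over $G_{(n)}$.
\item[(c)] Locally on $A_n$ there are morphisms $s$ to $G_{(n)}$ with $s(a)\in\theta(a)$.
\end{enumerate}
\end{proposition}
\pf (a) The element $au$ lies in $\overline{\theta(a)}$, and its class has dimension $n$ if $G^{a\circ}=M$. Every element of $G$ is conjugate to some $tu$ with $t\in T$ and $u\in G^{t\circ}$ unipotent.

(b) The set $\{(a,y)\mid y\in D_a\}$ is closed and $P$-stable, so its $G$-saturation is closed. The graph is the intersection of this saturation with $A\times G_{(n)}$. It is contained in $A_n\times_{G\git G}G_{(n)}$, which is finite over $G_{(n)}$.

(c) Given $a_0=z_0t$, choose $d\in D_t$ with $z_0d\in\theta(a_0)$ and put $s(zt)=zd$. This element lies in $\overline{\theta(zt)}$, and it lies in $G_{(n)}$ for $z$ near $z_0$.\qed

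By (c), if $Y\subset G_{(n)}$ is closed and $G$-stable, then $A_Y=\{a\in A_n\mid\theta(a)\subset Y\}$ is closed. By (b), the union of the classes $\theta(a)$, for $a$ in a closed subset of $A_n$, is closed in $G_{(n)}$. In particular $\bigcup_{a\in A}\theta(a)$ is the closure in $G_{(n)}$ of the Jordan class of $tu$.

The classification of sheets (\cite[Theorem 5.6]{ce1}, \cite[Theorem 3.1]{si}, see also \cite[\S2.1]{ace}) reads as follows. \emph{The assignment $(M,A,\OO)\mapsto\bigcup_{a\in A}\theta(a)$ is a bijection from the conjugacy classes of triples of level $n$ with $\OO$ rigid, i.e., not induced from a proper Levi subgroup of $M$, to the sheets in $G_{(n)}$.}

\begin{lemma}\label{arcs}
Let $y,y'\colon C\to G_{(n)}$ be germs such that $y(c)$ and $y'(c)$ are conjugate for all $c\in C$. After passing to a cover there is a germ $g\colon C\to G$ with $g\cdot y=y'$.
\end{lemma}
\pf By Proposition \ref{family} (b) we may assume that $y(c),y'(c)\in\theta(a(c))$ for a germ $a\colon C\to A$. Let $\mathcal D=\{(c,d)\mid d\in D_{a(c)}\}\cong C\times D_t$, and let $\mathcal U$ be the preimage of $C\times G_{(n)}$ under the proper map $G\times^P\mathcal D\to C\times G$. Passing to a cover, $y$ and $y'$ lift to sections $\tilde y,\tilde y'$ of $\mathcal U\to C$.

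The fibre of $\mathcal U$ over $c$ is open in the irreducible $n$-dimensional variety $G\times^PD_{a(c)}$, and it maps onto $\theta(a(c))$. Hence it is a single $G$-orbit. It follows that $\mathcal U$ is smooth. The map $G\times C\to\mathcal U$, $(g,c)\mapsto g\cdot\tilde y(c)$, is surjective with fibres of pure dimension $\dim G-n$, so it is flat. Its pull-back along $\tilde y'$ is faithfully flat over $C$, so it has a section after passing to a cover.\qed

\section{Geometric quotients}

\begin{proposition}\label{quotient}
Let $Y\subset G_{(n)}$ be closed and $G$-stable. Then $R=k[Y]^G$ is a finite module over $k[G]^G$, and $\pi\colon Y\to Q=\Spec R$ is a geometric quotient. The map $\rho\colon A_Y\to Q$, $a\mapsto\pi(\theta(a))$, is a finite surjective morphism.
\end{proposition}
\pf By Proposition \ref{family} (a) and (c), $f\mapsto f\circ\theta$ embeds $R$ in $k[A_Y]$ as a $k[G]^G$-algebra. Since $k[A_Y]$ is finite over $k[G]^G$, so is $R$. Moreover $\rho$ is finite and surjective, so $\pi$ is surjective.

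The algebra $R$ is the kernel of the difference of two $R$-linear maps $k[Y]\to k[G\times Y]$. Hence its formation commutes with flat affine base change over $Q$ or over $G\git G$. In particular $\OO_Q=(\pi_*\OO_Y)^G$.

We show that $R$ separates classes. Let $\gamma_1,\dots,\gamma_r$ be the classes of $Y$ over a point of $G\git G$. A finite algebra over a henselian local ring is a product of local rings. So this point has an affine \'etale neighbourhood $(V,v)$ such that $A_V=A_Y\times_{G\git G}V$ is a disjoint union of open and closed pieces, each having exactly one point over $v$. Let $A^i$ be the union of the pieces whose point over $v$ is sent to $\gamma_i$ by $\theta$. In $Y_V=Y\times_{G\git G}V$ put
$$Y^i=\{(y,v')\mid y\in\theta(a)\text{ for some }(a,v')\in A^i\}.$$
These sets are $G$-stable and cover $Y_V$. They are closed by Proposition \ref{family} (b), and the fibre of $Y^i$ over $v$ is $\gamma_i$.

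For $i\neq j$, the set of $(a,v')\in A_V$ with $\theta(a)\times\{v'\}\subset Y^i\cap Y^j$ is closed by Proposition \ref{family} (c). Its image in $V$ is closed, does not contain $v$, and equals the image of $Y^i\cap Y^j$. Shrinking $V$, we may therefore assume that the $Y^i$ are disjoint. Their characteristic functions then lie in $k[Y_V]^G=R\otimes_{k[G]^G}k[V]$ and separate the $\gamma_i\times\{v\}$. Hence $R$ separates the $\gamma_i$.

Finally, let $Y'\subset Y$ be open and let $F=Y\setminus G\cdot Y'$. The complement of $\pi(Y')$ is $\pi(F)=\rho(A_F)$, which is closed. Thus $\pi$ is open.\qed

\section{Chains of Borel subgroups}

For a sequence $\w=(w_1,\dots,w_m)$ in $W$ we put $w=w_1\cdots w_m$ and $\ell(\w)=\sum\ell(w_i)$. We consider the variety of \emph{chains}
$$\CC_\w=\{\b=(x,B_0,\dots,B_m)\in G\times\BB^{m+1}\mid \operatorname{pos}(B_{i-1},B_i)=w_i,\ B_m=x\cdot B_0\},$$
where $\operatorname{pos}$ is the relative position. It is smooth of dimension $\dim G+\ell(\w)$. Its fibre over $x\in G$ is denoted by $\CC_\w(x)$. The stabilizer $G^\b$ is $G^x\cap B_0\cap\dots\cap B_m$, and we write $U^\b$ for its subgroup of unipotent elements. The group $G^\b/U^\b$, viewed in $T$ through $B_0$, is fixed pointwise by $w$.

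Fix representatives $\dot w_i$. Let $\tilde\CC_\w\to\CC_\w$ be the $T$-torsor of pairs $(\b,g_0U)$ with $g_0\cdot B=B_0$. Such a pair determines cosets $g_iU$ with $g_i\cdot B=B_i$ and $g_{i-1}^{-1}g_i\in U\dot w_iU$. The equation $xg_0U=g_mU\tau$ defines a $G$-invariant morphism $\tau\colon\tilde\CC_\w\to T$. Replacing $g_0$ by $g_0t$ changes $g_i$ into $g_i\,(w_1\cdots w_i)^{-1}(t)$, and
\begin{equation}\label{tau}
\tau(\b,g_0tU)=\tau(\b,g_0U)\;t\;w^{-1}(t)^{-1}.
\end{equation}
So if $\mu$ is a character fixed by $w$, then $f_\mu=\mu\circ\tau$ is an invariant function on $\CC_\w$. We put $\mu_i=(w_1\cdots w_i)^{-1}\mu$. A one-parameter subgroup of $G^\b$ of type $\mu$ with respect to $B_0$ has type $\mu_i$ with respect to $B_i$.

We call \emph{moves} the following operations and their inverses:
\begin{itemize}
\item replacing $w_i$ by a pair $w',w''$ with $w_i=w'w''$ and $\ell(w_i)=\ell(w')+\ell(w'')$;
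\item replacing $\w$ by $(w_2,\dots,w_m,w_1)$, the chain by $(x,B_1,\dots,B_m,x\cdot B_1)$, and $\mu$ by $\mu_1$.
\end{itemize}
Moves give equivariant isomorphisms of varieties of chains over $G$, and they change $f_\mu$ only by a constant factor. We need three results from \cite[\S3.2, \S4.3]{gp}, see also \cite{hn}.
\begin{enumerate}
\item[(W1)] Every element of $W$ can be brought to an element of minimal length in its class by conjugations by simple reflections, none of which increases the length.
\item[(W2)] An element of minimal length in its class is elliptic in the standard parabolic subgroup generated by its support.
\item[(W3)] The elements of minimal length in an elliptic class are related by moves. For one of them, a power of its lift to the braid monoid is left divisible by the lift of the longest element $w_0$.
\end{enumerate}
By (W1) and the exchange property, moves bring every sequence either to one with two consecutive equal simple reflections, or to a single element of minimal length in its class.

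\begin{lemma}\label{tangent}
Assume that no nonzero $\xi\in(\Lie G)^*$ is fixed by $x$ and vanishes on all the $\Lie B_i$. Then $\CC_\w\to G$ is smooth at $\b$.
\end{lemma}
\pf Identify $T_xG$ with $\Lie G$ by right translation. By equivariance, the image of the differential contains $(1-\operatorname{Ad}x)\Lie G$. For $b\in B_i$ the point $(bx,B_0,\dots,B_i,b\cdot B_{i+1},\dots,b\cdot B_m)$ lies in $\CC_\w$, so the image contains $\Lie B_i$. Hence the differential is surjective.\qed

The next lemma is a form of results in \cite[\S5]{l11} and \cite{hl}.

\begin{lemma}\label{elliptic}
If $w$ is elliptic and of minimal length in its class, then $\dim\CC_{(w)}(x)\leq\ell(w)$ for all $x$.
\end{lemma}
\pf We may take for $w$ the special element in (W3). Let $\xi$ be fixed by $x$ and vanish on $\Lie B_0$. Then it vanishes on the Lie algebra of every $x^i\cdot B_0$. If $B''$ lies on a minimal gallery from $B'$ to $B'''$, then $\Lie B''\subset\Lie B'+\Lie B'''$. So $\xi$ vanishes on all terms of the gallery refining $B_0,x\cdot B_0,x^2\cdot B_0,\dots$, and of every gallery obtained from it by braid relations. One such gallery contains two opposite Borel subgroups, so $\xi=0$. By Lemma \ref{tangent}, $\CC_{(w)}\to G$ is smooth, of relative dimension $\ell(w)$.\qed

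\begin{proposition}\label{reduction}
Let $G$ be semisimple and let $V$ be an irreducible locally closed subset of $\CC_\w(x)$. For $\b$ in a dense open subset of $V$ we have
$$\dim V\leq\ell(\w)+\dim U^\b.$$
Assume that equality holds, that $\mu\neq0$ is fixed by $w$, and that $f_\mu$ is constant on $V$. Then $G^\b$ contains a one-parameter subgroup whose type with respect to $B_0$ is a positive multiple of $\mu$.
\end{proposition}
\pf The statement is invariant under moves, and we may shrink $V$. We argue by induction on $\ell(\w)$.

Suppose first that $\w=(w)$, with $w$ of minimal length in its class. Let $L$ be the standard Levi subgroup given by the support of $w$. For $\b\in V$, the parabolic subgroup $P\supset B_0$ of this type contains $x$. The image $\bar x$ of $x$ in $P/U_P\cong L$ lies in one of finitely many classes, so we may assume that its class is constant on $V$. Put $d=\frac12(\dim G^x-\dim L^{\bar x})$. By \eqref{semismall}, $P$ ranges over a $G^x$-stable variety of dimension at most $d$. By (W2) and Lemma \ref{elliptic} applied to $L$, we get $\dim V\leq\ell(w)+d$.

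The group $G^x\cap P$ has dimension at least $\dim G^x-d$. It acts on the Borel subgroups of $P$ through $L^{\bar x}/Z(L)$. Hence
$$\dim G^\b\geq\dim G^x-d-\dim L^{\bar x}+\dim Z(L)=d+\dim Z(L).$$
The group $G^\b/U^\b$ lies in the fixed point group of $w$ in $T$, whose identity component is $Z(L)^\circ$. So $\dim U^\b\geq d$, which proves the inequality. If equality holds, then $\dim U^\b=d$ and $G^\b/U^\b\supset Z(L)^\circ$. As $\mu$ is a rational cocharacter of $Z(L)^\circ$, the second assertion follows.

Suppose now that $w_i=w_{i+1}=s$ is the reflection in a simple root $\alpha$. Then $B_{i-1},B_i,B_{i+1}$ lie on a projective line $\Lambda\subset\BB$. Forgetting $B_i$ gives a chain $\b'$, and we let $V'$ be a dense locally closed subset of the image of $V$. After shrinking $V$ we are in one of two cases.

\emph{Case 1: $B_{i-1}=B_{i+1}$ on $V$.} Here $\b'\in\CC_{\w'}$, where the pair $s,s$ is replaced by $1$. The fibre of $\b\mapsto\b'$ is $\Lambda\setminus\{B_{i-1}\}\cong\mathbb A^1$, and $f_\mu(\b)$ is a constant multiple of $f_\mu(\b')$. The group $U^{\b'}$ acts on the fibre, and $U^\b$ is the stabilizer of $B_i$. Therefore
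$$\dim V\leq\dim V'+1\leq\ell(\w)-1+\dim U^{\b'}\leq\ell(\w)+\dim U^\b.$$
If equality holds, it holds for $V'$, and $U^{\b'}$ is transitive on the fibre. The one-parameter subgroup of $G^{\b'}$ given by induction has a fixed point in $\mathbb A^1$. So a $U^{\b'}$-conjugate of it, which has the same type, lies in $G^\b$.

\emph{Case 2: $B_{i-1}\neq B_{i+1}$ on $V$.} Here the pair $s,s$ is replaced by $s$, and the fibre is $\Lambda\setminus\{B_{i-1},B_{i+1}\}\cong k^*$. A unipotent element fixing two points of $\Lambda$ acts trivially on it. So $U^\b=U^{\b'}$, and
$$\dim V\leq\dim V'+1\leq\ell(\w)+\dim U^\b.$$
If equality holds, it holds for $V'$, and $V$ contains a dense subset of the general fibre over $V'$. For $c\neq0$ the root subgroup $x_{-\alpha}$ satisfies $x_{-\alpha}(c)\in U\alpha^\vee(\pm c^{-1})\dot sU$. It follows that $f_\mu$ is proportional to $c^{\pm\langle\mu_i,\alpha^\vee\rangle}$ on a fibre, where $c$ is a coordinate on $k^*$. If $f_\mu$ is constant on $V$, we conclude that $\langle\mu_i,\alpha^\vee\rangle=0$. Then $\mu$ is fixed by the product of $\w'$, and $f_\mu(\b)$ is a constant multiple of $f_\mu(\b')$. The one-parameter subgroup of $G^{\b'}$ given by induction lies in $B_{i-1}\cap B_{i+1}$, and its type with respect to $B_{i-1}$ is orthogonal to $\alpha$. So it acts trivially on $\Lambda$ and lies in $G^\b$.\qed

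\section{Semistable chains and slices}

Until Proposition \ref{slice} we assume that $G$ is adjoint. For fixed $m$, the varieties $\CC_\w$ form a partition of $\CC=G\times\BB^m$, with coordinates $(x,B_1,\dots,B_m)$. The boundary of $\CC_\w$ is contained in parts $\CC_{\w'}$ with $\ell(\w')<\ell(\w)$. A tuple $\lambda=(\lambda_1,\dots,\lambda_m)$ of dominant characters defines an equivariant line bundle $\LL$ on $\BB^m$, and hence on $\CC$. It is ample if all $\lambda_i$ are regular.

\begin{lemma}\label{generic}
For $m$ large there is a tuple $\lambda$ of regular dominant characters such that $\LL$ has a nonzero invariant section on $\BB^m$, and $\sum_i(\lambda_i,v_i\varpi)\neq0$ for all fundamental coweights $\varpi$ and all $v_1,\dots,v_m\in W$.
\end{lemma}
\pf The dominant tuples admitting a nonzero invariant section form a monoid. Let $\omega$ be a character which is a positive multiple of a fundamental weight, and let $d$ be the dimension of the simple module of highest weight $\omega$. This module is spanned by the orbit of a highest weight vector. So the determinant of $d$ vectors shows that the monoid contains every tuple with $d$ entries equal to $\omega$ and the others zero. Choose one $\omega$ for each fundamental weight, and let $m$ exceed all the corresponding $d$. Then the monoid spans the rational vector space of all tuples, so it is not contained in a finite union of hyperplanes.\qed

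We fix such $m$ and $\lambda$, and let $\CC^{ss}$ be the semistable locus for $\LL$. It maps onto $G$, by the first property in the lemma. We use geometric invariant theory as in \cite{git}, including its appendices on positive characteristic. Every $G$-stable closed $E\subset\CC^{ss}$ has a good quotient $E\git G$, projective over $G\git G$, to which a power of $\LL$ descends as an ample bundle.

Let $\nu$ be a one-parameter subgroup with associated parabolic subgroup $P(\nu)$. Let $\nu_i$ be the type, with respect to $B_i$, of a $P(\nu)$-conjugate of $\nu$ lying in $B_i$. The numerical criterion gives
\begin{equation}\label{hm}
\b\in\CC^{ss}\ \text{ and }\ x\in P(\nu)\quad\Longrightarrow\quad\sum_{i=1}^m(\lambda_i,\nu_i)\leq0.
\end{equation}

\begin{lemma}\label{stable}
Let $\b\in\CC^{ss}_\w=\CC_\w\cap\CC^{ss}$. Then $\CC_\w\to G$ is smooth at $\b$, the group $G^\b$ is finite, and the scheme-theoretic stabilizer of $\b$ in the unipotent radical of $B_0$ is trivial. In particular $\dim G^x\leq\ell(\w)$.
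\end{lemma}
\pf Say that a vector $v$ in a $G$-module is \emph{contracted} by a Borel subgroup $B'$ if, for each maximal torus of $B'$, the weights occurring in $v$ are nonzero sums of positive roots of $B'$. We claim that a vector $v$ fixed by $x$ and contracted by $B_1,\dots,B_m$ is zero.

Assume $v\neq0$, and let $m(v,\nu)$ be the smallest weight of $\nu$ occurring in $v$. The vector $v$ is unstable. By Kempf's theorem \cite[\S3]{ke}, the ratio $m(v,\nu)/\|\nu\|$ attains a maximum $\kappa>0$ at some $\nu$, the group $P(\nu)$ contains the stabilizer of $v$, and the maximum is also attained at all $P(\nu)$-conjugates of $\nu$. Choose a maximal torus in $P(\nu)\cap B_i$ and identify it with $T$ through $B_i$. For small rational $\epsilon>0$ we have
$$\kappa\|\nu_i\|+\epsilon\,m(v,\lambda_i)\leq m(v,\nu_i+\epsilon\lambda_i)\leq\kappa\|\nu_i+\epsilon\lambda_i\|.$$
Since $m(v,\lambda_i)>0$, this forces $(\lambda_i,\nu_i)>0$ for every $i$. As $x\in P(\nu)$, we contradict \eqref{hm}, and the claim is proved.

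An element of $(\Lie G)^*$ vanishing on $\Lie B_i$ is contracted by $B_i$. So smoothness follows from Lemma \ref{tangent}. Let $U_i$ be the unipotent radical of $B_i$. We have $U_0\cap B_i\subset U_i$ and $\Lie U_0\cap\Lie B_i\subset\Lie U_i$, because $B_0$ and $B_i$ share a maximal torus. We apply the claim to $g-1\in\operatorname{End}(k^r)$, for $g\in U^\b$ and $G\subset GL_r$, and to the elements of the Lie algebra of the stabilizer of $\b$ in $U_0$. It shows that this stabilizer is trivial as a group scheme.

Thus $G^{\b\circ}$ is a torus. If it were nontrivial, its centralizer would be a proper Levi subgroup $L$ containing $x$, with $Z(L)^\circ$ contained in every $B_i$. Now $Z(L)^\circ$ contains a conjugate $\nu$ of a nonzero multiple of a fundamental coweight. Applying \eqref{hm} to $\nu$ and $\nu^{-1}$ contradicts Lemma \ref{generic}. Finally, $G^x$ acts with finite stabilizers on $\CC_\w^{ss}(x)$, which has dimension $\ell(\w)$.\qed

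In particular all points of $\CC^{ss}$ are stable, and the fibres of $E\to E\git G$ are orbits.

\begin{proposition}\label{existence}
For every $x\in G$ there is $\w$ such that $\CC^{ss}_\w(x)\neq\emptyset$, the product $w$ is elliptic, and $\ell(\w)=\dim G^x$.
\end{proposition}
\pf Let $\gamma=G\cdot x$. Choose $\w$ of minimal length such that $\CC_\w^{ss}$ has a point over $\overline\gamma$. By minimality the preimage of $\overline\gamma$ in $\CC^{ss}_\w$ is closed in $\CC^{ss}$. Let $E$ be one of its irreducible components. By smoothness, $E$ dominates $\overline\gamma$ and has dimension $\dim\gamma+\ell(\w)$. Since $\chi$ is constant on $\overline\gamma$, the variety $E\git G$ is projective.

Assume that $w$ fixes a character $\mu\neq0$. The invariant function $f_\mu$ is constant on $E$. A component $V$ of the fibre of $E$ over $x$ has dimension $\ell(\w)$, so equality holds in Proposition \ref{reduction}. Then some $\b\in V$ has an infinite stabilizer, contradicting Lemma \ref{stable}. Hence $w$ is elliptic.

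The cosets $g_iU$ trivialize $\LL$ on $\tilde\CC_\w$, so on $\CC_\w$ it is the bundle associated with a character of $T$. As $w$ is elliptic, a positive multiple of this character has the form $\mu-w\mu$. By \eqref{tau}, a positive power of $\LL$ has a nowhere vanishing invariant section on $\CC_\w$. So an ample bundle on $E\git G$ is trivial, and $E\git G$ is a point. Thus $\dim G=\dim E=\dim\gamma+\ell(\w)$.\qed

\begin{proposition}\label{slice}
Let $G$ be connected and reductive, and let $Y\subset G_{(n)}$ be closed and $G$-stable. There are an affine scheme $X$ of finite type and a morphism $\sigma\colon X\to Y$ such that $\chi\circ\sigma$ is finite and
$$\varphi\colon G\times X\to Y,\qquad(g,u)\mapsto g\cdot\sigma(u),$$
is faithfully flat. If $p\nmid|W|$, then $\varphi$ is smooth.
\end{proposition}
\pf By base change we may assume $Y=G_{(n)}$. Let first $G$ be adjoint. Take $\w$ with $w$ elliptic and $\ell(\w)=\dim G-n$, and let $E=\CC^{ss}_\w\times_GG_{(n)}$. It is smooth over $G_{(n)}$.

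We claim that $E$ is closed in $\CC^{ss}$. A point of its closure lies in some $\CC^{ss}_{\w'}(x)$, and by semicontinuity and Lemma \ref{stable}
$$\ell(\w)=\dim G-n\leq\dim G^x\leq\ell(\w')\leq\ell(\w).$$
So $\w'=\w$ and $x\in G_{(n)}$, as claimed. The preimage in $E$ of a class has dimension at most $\dim G$, so it is a finite union of orbits. Hence the projective morphism $E\git G\to G\git G$ is finite. In particular $E\git G$ and $E$ are affine.

Let $\hat E$ be the closed subscheme of $\tilde\CC_\w\times_{\CC_\w}E$ defined by $\tau=1$. Since $w$ is elliptic, $t\mapsto t\,w^{-1}(t)^{-1}$ is an isogeny of $T$, whose kernel is killed by the order of $w$. By \eqref{tau}, $\hat E\to E$ is a torsor under this kernel. So it is finite and faithfully flat, and it is \'etale if $p\nmid|W|$. Therefore $X_\w=\Spec k[\hat E]^G$ is finite over $G\git G$.

The action of $G$ on the stable locus is proper \cite[Corollary 2.5]{git}, so the action on $\hat E$ is proper. Its scheme-theoretic stabilizers are trivial by Lemma \ref{stable}. The action is thus free, and $\hat E\to X_\w$ is a principal $G$-bundle \cite[Proposition 0.9]{git}. The equivariant map $\hat E\to G/U$, $(\b,g_0U)\mapsto g_0U$, reduces its structure group to $U$. As $X_\w$ is affine and $U$ is an iterated extension of additive groups, the bundle is trivial. So $G\times X_\w\cong\hat E$, which is flat over $G_{(n)}$, and smooth if $p\nmid|W|$. We take for $X$ the disjoint union of the $X_\w$. Then $\varphi$ is surjective by Proposition \ref{existence}.

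For general $G$, the set $G_{(n)}$ is the preimage of $(G_{ad})_{(n)}$, and we let $X$ be the pull-back to $G_{(n)}$ of the scheme $X_{ad}$ just constructed. The map $G\to G_{ad}$ is faithfully flat, and it is smooth if $p\nmid|W|$. So the properties of $\varphi$ follow by base change. Since $G\to G_{ad}\times G/[G,G]$ is finite, $X$ is finite over $(G_{ad}\git G_{ad})\times G/[G,G]$. This map factors through $\chi\circ\sigma$, which is therefore finite.\qed

\section{Finite covers of the slice}

We keep $Y$, $X$, $\sigma$, $\varphi$ as in Proposition \ref{slice}, and $\pi\colon Y\to Q$ as in Proposition \ref{quotient}. For a class $\gamma\subset Y$, the scheme $\sigma^{-1}(\gamma)$ is finite and nonempty. Let $\omega_\gamma$ be its zero-cycle divided by its degree.

\begin{lemma}\label{closed}
The degrees of the schemes $\sigma^{-1}(\gamma)$ are bounded. If $N$ is a common multiple of them, then the following set is closed in $X^N$:
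$$\tilde X=\Big\{(u_1,\dots,u_N)\ \Big|\ \sum_i[u_i]=N\omega_\gamma\text{ for some class }\gamma\subset Y\Big\}.$$
\end{lemma}
\pf Let $V\to A_Y$ be a morphism from an irreducible variety, and let $Y_V=\{(v,y)\mid y\in\theta(v)\}$, with its reduced structure. Assume that $Y_V$ is flat over $V$. Then $X_V=Y_V\times_YX$ is finite over $V$. It is also flat over $V$, because $G\times X_V\to Y_V$ is a base change of $\varphi$. Let $d$ be its degree.

The cycle of the fibre of $Y_V$ over $v$ is a multiple of $\theta(v)$. Pulling back by the flat map $\varphi$, we see that the cycle of the fibre $X_v$ is the same multiple of the cycle of $\sigma^{-1}(\theta(v))$. So the degree of the latter divides $d$, and $\omega_{\theta(v)}=[X_v]/d$. The condition $\sum[u_i]=N\omega_{\theta(v)}$ is equivalent to the identities of polynomials in $\zeta$
$$\prod_i(\zeta-f(u_i))^d=\det\big(\zeta-f\mid k[X_v]\big)^N\qquad(f\in k[X]).$$
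Hence it is a closed condition on $V\times X^N$.

By generic flatness, $A_Y$ is a finite union of locally closed subsets $V$ to which this applies. So the degrees are bounded and $\tilde X$ is constructible. It remains to show that a germ in $X^N$ which lies generically in $\tilde X$ has its centre in $\tilde X$. After passing to a cover, the image in $Q$ of its first coordinate lifts to a germ $V\to A_Y$, since $\rho$ is finite and surjective. By Proposition \ref{family} (c), every component of $Y_V$ dominates the smooth curve $V$. So $Y_V$ is flat over $V$, and the first part applies.\qed

If $p=0$, then $\varphi$ is smooth, so $X$ and all the $\sigma^{-1}(\gamma)$ are reduced. In this case $\omega_\gamma$ gives the same weight to all points of $\sigma^{-1}(\gamma)$.

\begin{lemma}\label{local}
Let $p=0$ and $x\in X$, and let $e$ be the number of connected components of $\varphi^{-1}(\sigma(x))$. There are an \'etale neighbourhood $h_1\colon V\to X$ of $x$ and morphisms $h_2,\dots,h_e\colon V\to X$ such that
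$$\omega_{G\cdot\sigma(h_1(v))}=\frac1e\sum_{j=1}^e[h_j(v)]\qquad\text{for all }v\in V.$$
\end{lemma}
\pf Let $F=\sigma^{-1}(G\cdot\sigma(x))$ and
$$\mathcal G=\{(g,u,u')\in G\times X\times X\mid g\cdot\sigma(u)=\sigma(u')\}.$$
Both projections $\mathcal G\to X$ are smooth, by base change from $\varphi$. The connected components of the part of $\mathcal G$ over $F\times F$ are the arrows of a finite transitive groupoid $H$ with set of objects $F$. There are $e$ arrows with source $x$. For an arrow $c$ with source $x'$, we choose a section of $(g,u,u')\mapsto u$ over the henselization of $X$ at $x'$, passing through a point of $c$. Let $h_c$ be its third coordinate.

Let $(g,u,u')$ be a point of $\mathcal G$ with values in a reduced henselian local scheme, whose closed point is sent into $c$. We claim that $u'=h_c\circ u$. Indeed, for a smooth morphism with a section, the connected components of the fibres that meet the section form an open set \cite[15.6.5]{ega}. The third coordinate is constant on each such component, since it takes finitely many values on each fibre. The claim follows. It implies that $h_c$ is the identity when $c$ is an identity arrow, and that $h_{c'c}=h_{c'}\circ h_c$.

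Now let $u$ be a germ in $X$ centred at $x$. After passing to a cover, the points of $X$ over the general point of $\pi\circ\sigma\circ u$ form finitely many germs, centred at points of $F$. The groupoid $H$ acts on this set of germs. The action is transitive by Lemma \ref{arcs} and the claim. Hence each of these germs occurs equally often among the $h_c\circ u$, for $c$ with source $x$.

Let $h_1,\dots,h_e$ be these $h_c$, defined on a common \'etale neighbourhood. We have shown that the formula holds at $x$ and generically along every germ through $x$. The locus where it holds is constructible, so it contains a neighbourhood of $x$.\qed

\section{Sheets}

We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\geq0$. Let $Y$ be a $G$-stable closed subvariety of $G_{(n)}$, for instance a sheet, a Lusztig stratum or $G_{(n)}$ itself. Then:
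\begin{enumerate}
\item[(1)] The affine variety $Y/G=\Spec k[Y]^G$ is a geometric quotient of $Y$, and it is finite over $G\git G$.
\item[(2)] The irreducible components of $G_{(n)}/G$ are in bijection with the conjugacy classes of triples $(M,Z(M)^\circ t,\OO)$ of level $n$ with $\OO$ rigid. If $S$ is the sheet of such a triple and $W_S$ is the stabilizer of the triple in $W$, then $\theta$ induces a finite surjective morphism
$$Z(M)^\circ t/W_S\longrightarrow S/G.$$
It is the normalization of $S/G$ if $p=0$. In general it is a finite bijective morphism followed by the normalization.
\item[(3)] There are an affine scheme $X$ and a morphism $\sigma\colon X\to Y$ such that $X\to Y/G$ is finite and $G\times X\to Y$ is faithfully flat. The latter map is smooth if $p\nmid|W|$. The image $\sigma(X)$ is closed in $G$ and meets every class of $Y$ in a finite nonempty set.
\item[(4)] There are an affine variety $\tilde X$, a finite surjective morphism $\tilde X\to X$ and a finite group $\Gamma$ acting on $\tilde X$, such that the $\Gamma$-orbits are exactly the preimages of the classes in $Y$. The induced morphism $\tilde X/\Gamma\to Y/G$ is finite and bijective, and it is an isomorphism if $p=0$. If $p=0$ and $Y$ is normal, one can moreover take $\tilde X$ \'etale over $X$, so that $G\times\tilde X\to Y$ is smooth.
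\end{enumerate}
\end{theorem}
\pf Strata are finite unions of sheets contained in one $G_{(n)}$ \cite{c15,c20}, so they are among the varieties $Y$.

\noindent(1) This is Proposition \ref{quotient}.

\noindent(2) By (1), the components of $G_{(n)}/G$ are the images of the sheets in $G_{(n)}$. So the first assertion follows from the classification recalled in Section 3. Let $A=Z(M)^\circ t$, and let $A'$ be the dense open set of those $a\in A$ with $G^{a\circ}=M$. The morphism $A\to S/G$ is finite and surjective. It is $W_S$-invariant on $A'$ by Proposition \ref{family} (a), hence on $A$.

Suppose that $a\in A'$, $a'\in A$ and $\theta(a)=\theta(a')$. Then $a$ and $a'$ are conjugate, so $a'\in A'$ and $g\cdot au=a'u$ for some $g\in G$. This element stabilizes $M$, $A$ and $\OO$. After multiplication by an element of $M$ it normalizes $T$, so $a'\in W_S\,a$. Thus the normal variety $A/W_S$ maps to the normalization of $S/G$ by a finite, generically injective morphism. Such a morphism is purely inseparable, hence bijective, and it is an isomorphism if $p=0$.

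\noindent(3) This follows from Proposition \ref{slice}. Indeed, finiteness of $\chi\circ\sigma$ implies finiteness of $X\to Y/G$ and of $X\to G$.

\noindent(4) Take $\tilde X$ as in Lemma \ref{closed}, with its reduced structure. We map it to $X$ by the first projection, and we let the symmetric group $\Gamma=\mathfrak S_N$ permute the coordinates. The map $\tilde X\to X$ is finite and surjective. The preimage of a class $\gamma$ consists of the orderings of the cycle $N\omega_\gamma$, so it is one $\Gamma$-orbit. Hence $\tilde X/\Gamma\to Y/G$ is finite and bijective.

Let $p=0$. The algebra $k[\tilde X]^\Gamma$ is a quotient of $k[X^N]^\Gamma$, so it is generated by the power sums $\sum_if(u_i)$ with $f\in k[X]$. On $\tilde X$ such a sum equals $N\bar f(\sigma(u_1))$, where $\bar f(y)$ is the mean value of $f$ on $\sigma^{-1}(G\cdot y)$. By Lemma \ref{local}, $\bar f\circ\sigma$ is regular locally in the \'etale topology, hence regular. So $\bar f\circ\varphi$ is regular. As $\varphi$ is smooth and surjective, $\bar f\in k[Y]^G$. Therefore $k[\tilde X]^\Gamma=k[Y]^G$.

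Assume in addition that $Y$ is normal. Then $X$ and $Y/G$ are normal. The integers $e$ in Lemma \ref{local} are bounded, and we choose $N$ divisible by all of them. By that lemma, $\tilde X\times_XV$ is the union of the sections
$$v\mapsto(h_1(v),h_{j_2}(v),\dots,h_{j_N}(v)),$$
where each index occurs $N/e$ times in $(1,j_2,\dots,j_N)$. Hence the normalization of $\tilde X$ is \'etale over $X$. Its quotient by $\Gamma$ is finite and birational over the normal variety $Y/G$, so it equals $Y/G$. We may then replace $\tilde X$ by its normalization.\qed

\begin{remark}{\rm
For the complex simple groups covered by the main theorem of \cite{ce3}, which include the simply connected ones, the bijection found there is the normalization morphism in Theorem \ref{main} (2). The same paper exhibits a sheet in ${\rm HSpin}_{20}(\mathbb C)$ for which this map is not injective. For that sheet $S/G$ is not normal, so in general the geometric quotient cannot be identified with $Z(M)^\circ t/W_S$.}
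\end{remark}

\begin{remark}\label{limits}{\rm
In \cite{ka}, and in \cite{ce2} for spherical classes, the finite group acts on a subvariety of the sheet. Theorem \ref{main} (4) is weaker in this respect: $\Gamma$ acts on a finite cover of the closed subvariety $\sigma(X)\subset Y$. We do not know whether this cover can always be avoided, nor whether $\tilde X/\Gamma\to Y/G$ can always be made an isomorphism when $p>0$.}
\end{remark}

\end{document}
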